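\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28truemm]{geometry}
\usepackage{hyperref}

\title{Zariski decomposition for normal pairs along the non-lc locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\NNef}{NNef}
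\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ld}{ld}
\newcommand{\Step}[1]{\par\medskip\noindent\textbf{Step #1.}\ }

\begin{document}

\begin{abstract}
Consider a relatively pseudo-effective divisor $K_X+\Delta+A$, where $(X,\Delta)$ is a normal pair with arbitrary singularities and $A$ is relatively ample. We show that it birationally has a Zariski decomposition if and only if it has one along the non-lc locus of $(X,\Delta)$. The positive part is semi-ample if and only if it is semi-ample over that locus. The non-nef locus may meet, or contain, the non-lc locus. For projective pairs with rational data we also prove the first equivalence without $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$.

\subsection{Minimal model theory and Zariski decomposition}

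A projective log canonical (lc) pair has a good minimal model exactly when its log canonical divisor birationally has a Zariski decomposition with semi-ample positive part \cite{BH14}. For pseudo-effective lc pairs polarized by an ample divisor, such models exist by \cite{BCHM10} and \cite{HH20}. Recent preprints prove that every minimal model program (MMP) for a polarized lc pair terminates (\cite{H26}, \cite{HuH26}), and they construct minimal models without a polarization (\cite{O26}, \cite{HW26}).

Beyond lc pairs some hypothesis is unavoidable. Every big divisor on a smooth projective variety is, up to scaling and linear equivalence, of the form $K_X+\Delta+A$ with $\Delta\geq0$ and $A$ ample. Such a divisor need not have a Zariski decomposition on any model (\cite{N04}, \cite{L14}).

Hashizume \cite[Theorem 1.2]{H25} gave a sufficient condition; see \cite{H25an} for the analytic version. Suppose that $D=K_X+\Delta+A$ is pseudo-effective, that its non-nef locus is disjoint from the non-lc locus $\Nlc(X,\Delta)$, and that $D$ is semi-ample on the scheme $\Nlc(X,\Delta)$. Then some $D$-MMP ends with a good minimal model. The disjointness keeps every step inside the lc locus. It is not a necessary condition, and it cannot simply be omitted (Example \ref{exam}). This leaves the following question.

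\begin{ques}
Allow the two loci to meet. Do all obstructions to a Zariski decomposition of $D$, and to the semi-ampleness of its positive part, lie over $\Nlc(X,\Delta)$?
\end{ques}

The expectation that finite generation is decided where a pair is most singular goes back to Shokurov's conjectures on saturated algebras \cite{S03}. Semi-ampleness of the positive part of a given decomposition was studied by Kawamata \cite{K87} and, for lc pairs, by Cacciola \cite{C10}.

\subsection{Results}

We write $\sigma_v(D)\in[0,\infty]$ for Nakayama's asymptotic vanishing order of $D$ along a divisorial valuation $v$, taken relative to the base $Z$.

\begin{defn}
Let $X\to Z$ be a projective morphism of normal quasi-projective varieties, $D$ a relatively pseudo-effective $\R$-Cartier divisor, and $\Omega\subset X$ a closed subset. A \emph{Zariski decomposition of $D$ along $\Omega$} consists of a projective resolution $\mu\colon Y\to X$ and an equality $\mu^*D=P+N$ of $\R$-divisors such that
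$$\sigma_v(D)=v(N)\quad\text{for every $v$ whose center on $X$ meets $\Omega$.}$$
It is \emph{rational} if $N$ is a $\Q$-divisor. When $\Omega=X$ we omit ``along $\Omega$''. In that case the positive part $P$ is nef over $Z$, and we recover the usual birational notion.
\end{defn}

Our main theorem answers the question affirmatively.

\begin{thm}\label{main}
Let $\pi\colon X\to Z$ be a projective morphism of normal quasi-projective varieties, $(X,\Delta)$ a normal pair, and $A$ a $\pi$-ample $\R$-divisor. Assume that $D:=K_X+\Delta+A$ is $\pi$-pseudo-effective.
\begin{enumerate}[\rm(1)]
\item $D$ has a Zariski decomposition if and only if it has one along $\Nlc(X,\Delta)$.
\item $D$ has a Zariski decomposition whose positive part is semi-ample over $Z$ if and only if it has a Zariski decomposition $\mu^*D=P+N$ along $\Nlc(X,\Delta)$ such that the restriction of $P$ to the scheme $Y\times_X\Nlc(X,\Delta)$ is semi-ample over $Z$.
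\end{enumerate}
\end{thm}

The hypotheses of \cite[Theorem 1.2]{H25} give the condition in (2) with $N=0$. We state the conclusion as a Zariski decomposition because, for $N\neq0$, even the first step of a $D$-MMP may fail to exist under that condition (Example \ref{exam}).

\begin{cor}\label{cor-fg}
In Theorem \ref{main}, let $D$ be a $\Q$-divisor, and put $\mathcal R=\bigoplus_{m\geq0}\pi_*\OO_X(\lfloor mD\rfloor)$.
\begin{enumerate}[\rm(1)]
\item If the condition in Theorem \ref{main} {\rm(2)} holds, then $\mathcal R$ is finitely generated.
\item Suppose that $D$ is $\pi$-big, and let $\fb_m$ be the relative base ideal of $mD$. Then $\mathcal R$ is finitely generated if and only if there is $m>0$, with $mD$ Cartier and $\fb_m\neq0$, such that $\fb_{mk}$ and $\fb_m^k$ have the same integral closure at each point of $\Nlc(X,\Delta)$ for all $k\geq1$.
\end{enumerate}
\end{cor}

For rational data on a projective variety, the polarization can be removed from (1).

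\begin{thm}\label{unpol}
Let $(X,\Delta)$ be a projective normal pair such that $\Delta$ is a $\Q$-divisor and $K_X+\Delta$ is pseudo-effective. Then $K_X+\Delta$ has a rational Zariski decomposition if and only if it has one along $\Nlc(X,\Delta)$.
\end{thm}

Theorem \ref{main} uses none of the 2026 preprints. Theorem \ref{unpol} uses one local result from them, quoted as Theorem \ref{local}. Without $A$ we do not treat semi-ampleness, real coefficients, or the relative case.

\subsection{Structure of the paper and idea of the proofs}

Section \ref{sec-pre} contains preliminaries, including a descent lemma for relatively nef divisors.

In Section \ref{sec-app} we approximate the function $v\mapsto\sigma_v(D)$ from below by ideals on $X$. On a smooth variety this is Demailly's approximation \cite{D92}. Here $X$ is singular, and we use instead a continuity argument based on the MMP. Its gluing step imitates taking the maximum of two plurisubharmonic functions.

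Section \ref{sec-rig} is the core. On a log resolution we write $K_Y+B+A_Y=P+F-G$. Here $(Y,B)$ is lc, $G$ is the non-lc excess, and $F$ is the divisor to be contracted. The difficulty is that $F$ meets $G$, so no MMP contracting $F$ can avoid $G$. We show that, for $t\gg0$, a birational contraction which is non-positive for $K_Y+B+A_Y+tP$ leaves $P$ unchanged along $G$. The proof combines the shape of the different with the length of extremal rays. Making an MMP trivial for a nef divisor by adding a large multiple of it is a known device (\cite{BZ16}, \cite{H25}).

In Section \ref{sec-main} the approximation yields a minimal model of $K_Y+B+A_Y+tP$, and Theorem \ref{main} follows. In Section \ref{sec-unpol} we combine Section \ref{sec-rig} with the termination argument of OpenAI and Hacon--Wang \cite{HW26} to prove Theorem \ref{unpol}. Section \ref{sec-ex} gives examples.

\section{Preliminaries}\label{sec-pre}

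We use the notation of \cite[Section 2]{H25}. A \emph{normal pair} $(X,\Delta)$ has $X$ normal, $\Delta\geq0$, and $K_X+\Delta$ $\R$-Cartier. On a log resolution $\mu\colon Y\to X$ we put
$$K_Y+\Delta_Y=\mu^*(K_X+\Delta),\qquad \Delta_Y^\dagger=\mu_*^{-1}(\Delta^{<1}+\Supp\Delta^{\geq1})+\Ex(\mu).$$
The subscheme $\Nlc(X,\Delta)$ is defined by $\fd=\mu_*\OO_Y(\lceil-\Delta_Y^{<1}\rceil-\lfloor\Delta_Y^{>1}\rfloor)$. The coefficient of a prime divisor $E$ in a divisor $\Theta$ is written $\Theta_E$.

Unless another base is named, models are projective over $Z$ and positivity is relative to $Z$. An $\R$-line bundle on a scheme is semi-ample if it is a positive combination of relatively generated invertible sheaves. Such an expression is a rational linear condition on the coefficients involved. Hence a divisor which is semi-ample, or whose pullback to some scheme is so, is a convex combination of nearby $\Q$-divisors with the same property. We call this \emph{rational approximation}.

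\subsection{Asymptotic vanishing order}

A valuation means a divisorial valuation. For a pseudo-effective $\R$-Cartier divisor $Q$ and an ample divisor $H$,
$$\sigma_v(Q)=\lim_{\epsilon\to0+}\inf\{v(\Theta)\mid0\leq\Theta\sim_{\R,Z}Q+\epsilon H\}.$$
We put $N_\sigma(Q)=\sum_E\sigma_E(Q)E$. The \emph{non-nef locus} $\NNef(Q)$ is the union of the centers of the $v$ with $\sigma_v(Q)>0$.

The following properties of $Q$ on a smooth variety are standard; see \cite[Chapters III and V]{N04} and \cite[Section 3]{LX23}. For the last one, the proof by multiplier ideals in \cite[Section 2]{ELMNP06} is the same over $Z$.
\begin{enumerate}[(N1)]
\item $\sigma_v$ is homogeneous, subadditive and lower semicontinuous. Moreover, $\sigma_v(Q+E)\leq\sigma_v(Q)+v(E)$ for $E\geq0$.
\item If $0\leq E\leq N_\sigma(Q)$, then $Q-E$ is pseudo-effective and $\sigma_v(Q-E)=\sigma_v(Q)-v(E)$.
\item Let $Q$ be a pullback under a birational morphism $\mu$ to a normal variety. If each component of $E\geq0$ is $\mu$-exceptional or appears in $N_\sigma(Q)$, then $\sigma_v(Q+E)=\sigma_v(Q)+v(E)$.
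\item $N_\sigma(Q)$ has finitely many components.
\item $\sigma_v(Q)>0$ if and only if the center of $v$ lies in the diminished base locus of $Q$. In particular, that locus equals $\NNef(Q)$.
\end{enumerate}
We call $Q$ \emph{nef along} a closed set if $Q$ is pseudo-effective and $\NNef(Q)$ misses that set. The restriction of $Q$ to the set is then nef.

\begin{lem}\label{fibers}
Let $h\colon V\to T$ be a contraction with $V$ smooth. Let $Q$ be pseudo-effective and $E\geq0$, with $Q+E\equiv_T0$. Then $\NNef(Q)\cup\Supp E$ is a union of fibers of $h$.
\end{lem}

\begin{proof}
Take a closed point $x$ outside this set, an $h$-contracted irreducible curve $\xi\ni x$, and $y\in\xi$. By (N5), for every $\epsilon>0$ there is an effective $\Theta\sim_{\R,Z}Q+\epsilon H$ which misses $x$. Then
$$\mult_y(\Theta+E)\leq(\Theta+E)\cdot\xi=\epsilon H\cdot\xi.$$
So $y\notin\Supp E$ and $\sigma_{\ord_y}(Q)=0$, whence $y\notin\NNef(Q)$. Any two points of a fiber are joined by a chain of curves, and the lemma follows.
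\end{proof}

Applying this to a resolution of a normal variety $X$, we obtain
\begin{equation}\label{center}
\sigma_v(D)>0\iff c_X(v)\subset\NNef(D).
\end{equation}

\subsection{$\R$-ideals}

An \emph{$\R$-ideal} on $X$ is a formal product $\fc=\prod\fc_i^{s_i}$ of nonzero ideal sheaves with $s_i>0$. On any model on which the $\fc_i$ become invertible, it defines an effective divisor $N_\fc$. We say that $L\otimes\fc$ is nef if the pullback of $L$ minus $N_\fc$ is nef. We use two elementary facts.

First, let $L\otimes\fc$ be nef and $A$ ample. Then the pullback of $L+A$ minus $N_\fc$ is ample on the normalized blow-up of $\prod\fc_i$. So it is semi-ample on higher models, and it stays nef when the $s_i$ are perturbed.

Second, let $N$ be an effective divisor on a resolution with $-N$ semi-ample over $X$. Then $N=N_\fc$ for some $\R$-ideal $\fc$, by rational approximation.

\begin{lem}\label{descent}
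Let $\mu\colon Y\to X$ be a projective resolution of a normal quasi-projective variety, and let $\Omega,\Sigma\subsetneq X$ be closed. Let $N$ be an $\R$-divisor supported over $\Sigma$ such that $N\cdot\xi\leq0$ for every curve $\xi$ contracted to a point of $\Omega$. Then there are ideals $\fa_i$ cosupported in $\Sigma$ and real numbers $c_i$ such that $v(N)=\sum c_iv(\fa_i)$ whenever $c_X(v)$ meets $\Omega$.
\end{lem}

\begin{proof}
A \emph{test curve} is a morphism $\gamma\colon(C,0)\to X$ from a pointed smooth curve with $\gamma(0)\in\Omega$ and $\gamma(C)\not\subset\Sigma$. After a base change, say with ramification index $e$ at the marked point, $\gamma$ lifts to $Y$. Let $h(\gamma)$ be $1/e$ times the order of $N$ along the lift at that point.

\Step1 In this step we show that $h(\gamma)$ does not depend on the lift.

The geometric generic fiber of $Y\times_XC\to C$ is connected. So, after a base change, two lifts are joined by a chain of smooth surfaces which map to $Y\times_XC$ and are projective over $C$ with connected fibers. Consecutive surfaces have sections giving the same lift. On each surface the pullback of $N$ is vertical, and it has non-positive degree on every component of the fiber over $0$. By Zariski's lemma it is a multiple of that fiber near $0$. Thus it has the same order on all sections.

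Write $N=\sum r_jN_j$, with the $r_j$ linearly independent over $\Q$ and the $N_j$ integral and supported over $\Sigma$. Independence of the lift then holds for each $N_j$. This is the only property used below, so we may assume that $N$ is integral.

\Step2 An \emph{admissible model} is the normalized blow-up of an ideal cosupported in $\Sigma$. Towers and finite collections of admissible models are dominated by admissible models. We say that $N$ \emph{descends} on an open subset of a model if it agrees with a $\Q$-Cartier divisor on that subset, for all valuations centered there.

In this step we prove the following by Noetherian induction on closed subsets $V\subset X\setminus\Sigma$: on some admissible model, $N$ descends near each point of the closure $\overline V$ that lies over $\Omega$. We may take $V$ irreducible. We freely replace $X$ by admissible models, $Y$ by higher resolutions, and $\Omega,\Sigma$ by their inverse images.

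Choose a subvariety of $Y$ which is generically finite over $\overline V$, say of degree $k$. After flattening, the norm of the restriction of $N$ is a Cartier divisor on a projective modification of $\overline V$. It is therefore a difference of divisors defined by ideals. By Step 1 we obtain a dense open set $V^0\subset V$ and ideals $\fa,\fb\subset\OO_X$, without zeros on $V^0$, such that
\begin{equation}\label{norm}
kh(\gamma)=\ord_0\gamma^*\fa-\ord_0\gamma^*\fb
\end{equation}
for all test curves whose generic point maps to $V^0$.

By induction we only need to consider points over $U=X\setminus\overline{V\setminus V^0}$. On $\overline V\cap U$, both $\fa$ and $\fb$ contain a power of $\II_\Sigma$. Add this power to them, and blow up the resulting ideals and $\II_\Sigma$. For test curves in $\overline V\cap U$, the right side of \eqref{norm} is now the order of a Cartier divisor supported on $\Sigma$. Subtracting its pullback from $kN$, we may assume that $h$ vanishes on these test curves. We may also assume that the positive and negative parts of $N$ have disjoint supports.

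Let $T$ be the closure of $\mu^{-1}(V)$. A point of $T\cap\Supp N$ over $U\cap\Omega$ would lie on a lift along which $N$ has nonzero order. So, after shrinking $U$ around $U\cap\Omega$, we have $T\cap\Supp N=\emptyset$ over $U$. Outside $T$, the ideal $\II_{\overline V}\OO_Y$ contains $\II_\Sigma^m\OO_Y$ for some $m$. Thus, for $v$ centered on $U$,
$$v(N)\neq0\ \Longrightarrow\ v(\II_{\overline V})\leq mv(\II_\Sigma)<(m+1)v(\II_\Sigma).$$
Blow up $\II_{\overline V}+\II_\Sigma^{m+1}$. The closure of $V$ lies in the open set where $\II_\Sigma^{m+1}$ generates this ideal. Over $U$, every $v$ centered on that set has $v(N)=0$. This completes the induction.

\Step3 Take $V=X\setminus\Sigma$. Then $N$ descends, over a neighborhood of $\Omega$, to the normalized blow-up of an ideal $\fe$ with cosupport $\Sigma$. For suitable $k$ and $m\gg0$, the divisor $kN+mN_\fe$ is effective there and its negative is relatively free. So it is defined by an ideal, which we extend to an ideal on $X$ cosupported in $\Sigma$.
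\end{proof}

\subsection{Results from minimal model theory}

We use the following known results.
\begin{enumerate}[(M1)]
\item (\cite{BCHM10}, \cite[Section 4]{BZ16}) Let $(V,\Theta)$ be a log smooth lc pair and $M$ a nef $\R$-divisor. One can run an MMP for $L=K_V+\Theta+M$ with scaling of an ample divisor. Each step is also a step for a $\Q$-factorial klt pair. If $L$ is not pseudo-effective, the MMP ends with a Mori fiber space. Otherwise it contracts all components of $N_\sigma(L)$ after finitely many steps.
\item (\cite[Section 3]{HL22}) Let $(V,\Theta+M)$ be a generalized lc pair with $V$ $\Q$-factorial klt. Let $\xi$ be a curve of minimal degree in an extremal ray. Then $(K_V+\Theta+M)\cdot\xi\geq-2\dim V$.
\item (\cite[Theorem 6.3]{F11}) Let $(V,\Theta)$ be a log smooth lc pair, and let $h\colon V\to T$ and $\tau\colon T\to T'$ be projective. Let $E$ be Cartier with $E\sim_\R K_V+\Theta+h^*H$. Then each associated point of $R^1h_*\OO_V(E)$ is the generic point of the image of $V$ or of an lc center. If $H$ is $\tau$-ample, then $R^1\tau_*(h_*\OO_V(E))=0$.
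\end{enumerate}

\begin{lem}\label{goodmodel}
Let $(X,\Delta)$ be a normal pair, $A$ ample, and $\Sigma\subsetneq X$ closed. Let $g\colon W\to X$ be a log resolution of $(X,\Delta)$ and of the ideal of $\Sigma$. Let $\Theta$ be a boundary which equals $\Delta_W^\dagger$ over $X\setminus\Sigma$ and has coefficients less than one over $\Sigma$. Let $M$ be semi-ample, and relatively $\R$-linearly trivial over $X\setminus\Sigma$.

If $L=K_W+\Theta+M+g^*A$ is pseudo-effective, then some $L$-MMP ends with a $\Q$-factorial model on which $L$ is semi-ample.
\end{lem}

\begin{proof}
Take $M$ and $A$ general and effective. A $\Q$-factorial dlt pair which has a weak lc model with semi-ample log canonical divisor has an MMP ending with a good minimal model \cite[Corollary 3.7 and Theorem 4.1]{B12}. The lc modification of \cite[Theorem 1.3]{FH23} is such a model for $(W,\Delta^\dagger_W)$ over $X$. Hence $(W,\Theta+M)$ has a relative good minimal model over $X\setminus\Sigma$.

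Every lc center of this pair meets $g^{-1}(X\setminus\Sigma)$. So it has a good minimal model over $X$ by \cite[Theorem 1.2]{H19}, the real version of \cite[Theorem 1.1]{HX13}. Let $g_1\colon(X_1,\Theta_1)\to X$ be the relative lc model. For small $\epsilon>0$ we have
$$(1+\epsilon)(K_{X_1}+\Theta_1+g_1^*A)=K_{X_1}+\Theta_1+A_1$$
with $A_1$ ample. By \cite[Theorems 1.5 and 1.7]{HH20}, an MMP makes this divisor semi-ample. Its output is a weak lc model of $(W,\Theta+M+g^*A)$, and the fact recalled at the start applies.
\end{proof}

\section{Approximation of the negative part}\label{sec-app}

In this section $D=K_X+\Delta+A$ is as in Theorem \ref{main}, and $\mu^*D=P+N$ is a Zariski decomposition along $\Omega:=\Nlc(X,\Delta)$.

Discard the components of $N$ whose images miss $\Omega$. Then $0\leq N\leq N_\sigma(\mu^*D)$, and $P$ is nef along $\mu^{-1}(\Omega)$ by (N2). Lemma \ref{descent} with $\Sigma=\mu(\Supp N)$ gives ideals $\fa_i$, cosupported in $\NNef(D)$, such that
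\begin{equation}\label{ideals}
\sigma_v(D)=\sum c_iv(\fa_i)\quad\text{whenever $c_X(v)\cap\Omega\neq\emptyset$.}
\end{equation}
Put $\fe=\prod\fa_i$, and let $\widehat X\to X$ be its normalized blow-up. The divisor $-\sum c_iN_{\fa_i}$ is nef on the fibers of $\widehat X\to X$ over $\Omega$.

\begin{thm}\label{approx}
For every $\lambda>0$ there is an $\R$-ideal $\fc$ on $X$ such that $(D+\lambda A)\otimes\fc$ is nef and $v(\fc)\leq\sigma_v(D)$ for all $v$.
\end{thm}

\begin{proof}
The assertion holds for large $\lambda$, and it is preserved when $\lambda$ increases. Let $\lambda_0$ be the infimum of the values for which it holds, and suppose that $\lambda_0>0$.

\Step1 In this step we pass below $\lambda_0$, at the cost of an error over $\Omega$.

Choose $u>0$ such that $u\lambda_0A\otimes\fd$ is nef, and take $\fc$ for $\lambda=\lambda_0+\frac1{4u}$. Let $g\colon W\to X$ be a log resolution of $(X,\Delta)$, $\fc$ and $\fd$. Slightly lower the coefficients of $\Delta_W^\dagger$ that equal one along $N_\fc$. This gives a boundary $\Theta\geq\Delta^\dagger_W-N_\fc$. Put
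$$M=g^*\bigl(uD+(u\lambda_0+\tfrac12)A\bigr)-uN_\fc,\qquad L=K_W+\Theta+M+\tfrac12g^*A.$$
Then $M$ is semi-ample. Put $\lambda_1=\frac{u}{1+u}\lambda_0$ and $D_1=(1+u)(D+\lambda_1A)$. We have $g_*L\leq D_1$. Since $\Delta_W^\dagger\geq\Delta_W-N_\fd$, we also have
\begin{equation}\label{lower}
L\geq g^*D_1-(1+u)N_\fc-N_\fd=(1+u)(g^*D-N_\fc)+(u\lambda_0g^*A-N_\fd).
\end{equation}
So $L$ is pseudo-effective. By Lemma \ref{goodmodel}, it has a Zariski decomposition with semi-ample positive part $P_L$.

Write the pullback of $D_1$ as $P_L+(1+u)N_1$. The negativity lemma gives $N_1\geq0$. Hence $N_1=N_{\fc_1}$ for an $\R$-ideal $\fc_1$, and $(D+\lambda_1A)\otimes\fc_1$ is nef. By \eqref{lower}, (N1) and (N2),
$$(1+u)v(\fc_1)=v(g^*D_1-L)+\sigma_v(L)\leq(1+u)\sigma_v(D)+v(\fd).$$
In particular, $v(\fc_1)\leq\sigma_v(D)$ if $c_X(v)\not\subset\Omega$.

\Step2 In this step we make the data rational.

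Fix $\lambda_2\in(\lambda_1,\lambda_0)$, and take $\theta<1$ close to $1$. Round the exponents of $\fc_1^\theta$ slightly down. We get an ideal $I$ and an integer $m>0$ such that $(D+\lambda_2A)\otimes I^{1/m}$ is nef and
\begin{equation}\label{I}
v(I)/m\leq\theta\sigma_v(D)\quad\text{if $c_X(v)\not\subset\Omega$.}
\end{equation}

Next put $\fb=\prod\fa_i^{\epsilon_i}$, with small $\epsilon_i>0$ such that $\theta c_i+\epsilon_i\in\Q$. Then $((1-\theta)D+\lambda_2A)\otimes\fb$ is nef. By \eqref{center} and (N2), we also have $v(\fb)\leq(1-\theta)\sigma_v(D)$ for all $v$.

The $\Q$-divisor $-\sum(\theta c_i+\epsilon_i)N_{\fa_i}$ on $\widehat X$ is ample on the fibers over $\Omega$. So it is relatively ample over a neighborhood of $\Omega$, where we may also assume that its negative is effective. Taking $m$ divisible, we find an ideal $J$ with
\begin{equation}\label{J}
v(J)/m=\theta\sigma_v(D)+v(\fb)\leq\sigma_v(D)\quad\text{if $c_X(v)\cap\Omega\neq\emptyset$.}
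\end{equation}

\Step3 In this step we glue $I$ and $J$. Put
$$\psi(v)=\min\{v(I)/m,\ \theta\sigma_v(D)+v(\fb)\}\leq\sigma_v(D).$$
By \eqref{I} and \eqref{J}, the image in $X$ of a component of $N_I-N_{I+J}$ either lies in $\Omega$ or misses $\Omega$. Let $\Omega'$ be the union of the images of the second kind. The integral closure of $I+J$ on $X\setminus\Omega'$ and that of $I$ on $X\setminus\Omega$ agree on the overlap. They define an ideal $I'$ with $v(I')=m\psi(v)$ for all $v$.

On a high resolution $g\colon W\to X$, put $N_2=N_{I'}/m$ and $Q=g^*(D+\lambda_2A)-N_2$. Since $N_2\leq N_I/m$, the divisor $Q$ is pseudo-effective and
$$\sigma_v(Q)\leq v(I)/m-\psi(v).$$
Let $N_3=\theta^{-1}\max\{0,N_2-N_\fb\}$, the maximum being taken coefficientwise. Then $N_3\leq N_\sigma(g^*D)$, and
$$Q=\theta(g^*D-N_3)+\bigl(g^*((1-\theta)D+\lambda_2A)-N_\fb\bigr)+(\theta N_3+N_\fb-N_2).$$
The second term is nef and the third is effective. Hence
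$$\sigma_v(Q)\leq\theta\sigma_v(D)+v(\fb)-\psi(v).$$
Together the two bounds give $\sigma_v(Q)=0$ for all $v$, so $Q$ is nef. Thus $(I')^{1/m}$ proves the assertion for $\lambda_2<\lambda_0$, a contradiction.
\end{proof}

\section{Minimal model program across the non-lc locus}\label{sec-rig}

\subsection{Setup}\label{setup}

Let $n=\dim X$. Assume that $D=K_X+\Delta+A$ has a Zariski decomposition along $\Omega=\Nlc(X,\Delta)$. We treat two cases together.
\begin{enumerate}[(I)]
\item $A$ is ample.
\item $A=0$, $Z$ is a point, and both $\Delta$ and the decomposition are rational.
\end{enumerate}

Choose a log resolution $\mu\colon Y\to X$ carrying the decomposition, such that $\Delta_Y^\dagger$ and $N_\sigma(\mu^*D)$ together have simple normal crossing support. In case (I), let $Y$ dominate $\widehat X$. Call a component $E$ of $N_\sigma(\mu^*D)$ \emph{remote} if $\mu(E)\cap\Omega=\emptyset$.

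We adjust $N$ away from $\mu^{-1}(\Omega)$ so that its support is that of $N_\sigma(\mu^*D)$. We take $N_E=\sigma_E(D)$ if $E$ is not remote, and $N_E\in(0,\sigma_E(D))\cap\Q$ if $E$ is remote. Then $P=\mu^*D-N$ is nef along $\mu^{-1}(\Omega)$. It remains so after adding any small combination of remote divisors.

In case (I), put $N_0=\delta N_\fe$ with $\delta>0$ so small that $N_0\leq N$, the coefficients of $N_0$ are at most $\frac12$, and $A_Y:=\mu^*A-N_0$ is the pullback of an ample divisor on $\widehat X$. In case (II), put $N_0=A_Y=0$. Setting $\Gamma=\Delta_Y+N_0-N\leq\Delta_Y$, we have
$$P=K_Y+\Gamma+A_Y.$$
Let $B$ be obtained from $\Delta_Y^\dagger$ by raising the coefficients along $\Supp N$ to one. Write $B-\Gamma=F-G$, where $F,G\geq0$ have no common components. Then
$$\Supp G\subset\lfloor B\rfloor\cap\mu^{-1}(\Omega),\qquad\Supp F\subset\Ex(\mu)\cup\Supp N.$$
For $u>0$ put
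$$L_u=K_Y+B+A_Y+uP=(1+u)P+F-G.$$
By (N2) and (N3), we have $\sigma_v((1+u)P+F)=(1+u)\sigma_v(P)+v(F)$. So, if $L_u$ is pseudo-effective, then
\begin{equation}\label{sigmaL}
\sigma_v(L_u)+v(G)\geq(1+u)\sigma_v(P)+v(F).
\end{equation}

We can write $P=\sum r_jP_j$, with the $P_j$ Cartier and the $r_j$ linearly independent over $\Q$, so that for some $\varepsilon>0$
\begin{equation}\label{room}
\text{all the divisors $A_Y+P\pm\varepsilon P_j$ are nef along $\Supp G$.}
\end{equation}
In case (II), take a Cartier multiple of $P$. In case (I), \eqref{ideals} lets us take each $P_j$ to be a pullback from $\widehat X$ plus a combination of remote divisors. For small $\varepsilon$, the first summand is absorbed by $A_Y$ and the second by $P$.

Finally, fix $t>2$ so large that, for integers $\ell_j$,
\begin{equation}\label{gap}
|\ell_j|\leq\frac{2n}{\varepsilon}\ \text{ for all $j$ and }\ 0\leq\sum r_j\ell_j\leq\frac{2n}{t-2}\quad\Longrightarrow\quad\ell_j=0\ \text{ for all $j$.}
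\end{equation}
This is possible because only finitely many vectors $(\ell_j)$ satisfy the first condition.

\subsection{Rigidity along $G$}

Let $\nu\colon W\to Y$ be a log resolution of $(Y,B)$ which is an isomorphism near $G$. We allow $W=Y$. Put $B_W=\nu_*^{-1}B+\Ex(\nu)$, and keep the names $P,P_j,A_Y,G$ for the pullbacks to $W$.

Let $W\dashrightarrow W'$ be a birational contraction to a $\Q$-factorial variety. Pushforwards to $W'$ are denoted by a prime. Take a common log resolution $p\colon V\to W$, $q\colon V\to W'$, and put
$$\Phi(Q)=q^*Q'-p^*Q=\Phi(Q)^+-\Phi(Q)^-,\qquad K_V+C=q^*(K_{W'}+B_W').$$
The divisor $\Phi(Q)$ is $q$-exceptional and linear in $Q$. It depends only on the class of $Q$ modulo $\sim_{\R,Z}$. Since $\Phi(\Theta)\geq-p^*\Theta$ for $\Theta\geq0$, we have
\begin{equation}\label{Phi}
\Phi(Q)^-\leq N_\sigma(p^*Q)\quad\text{for pseudo-effective $Q$.}
\end{equation}

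\begin{prop}\label{rigid}
Let $S\subset V$ be the strict transform of a component of $G$ such that $S'=q(S)$ is a divisor. Assume that
\begin{equation}\label{star}
\text{$C+\Phi(A_Y+tP)$ has coefficients at most one near $S$.}
\end{equation}
\begin{enumerate}[\rm(1)]
\item $\Phi(P)=0$ near $S$, and $P'|_{S'}$ is nef. Moreover, $P'$ is nef along $S'$, and $\Phi(P)^+$ misses $q^{-1}(S')$.
\item Let $f\colon W'\to T$ be a contraction with $\rho(W'/T)=1$ and $\dim T<n$. Suppose that $S'$ and $-(K_{W'}+B_W'+A_Y'+tP')$ are $f$-ample. Then $P'\equiv_T0$ and $\Phi(P)\leq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\colon S\to\overline S$ be the morphism to the normalization of $S'$. Put
$$C_S=(C-S)|_S,\qquad Q_S=p^*Q|_S,\qquad\Xi(Q)=\Phi(Q)|_S.$$
Then $h_*C_S$ is the different of $(W',B'_W)$ on $\overline S$, and $Q_S+\Xi(Q)\sim_\R h^*(Q'|_{\overline S})$. If $Q$ is nef along $G$, then $Q_S$ is nef, and $\Phi(Q)\geq0$ near $S$ by \eqref{Phi}. This applies to $A_Y$, to $P$, and to $A_Y+P\pm\varepsilon P_j$.

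\Step1 In this step we show that $\Xi(P)$ is $h$-exceptional.

Let $E$ be a prime divisor on $S$ that is not $h$-exceptional. If $(C_S)_E\geq1$, then \eqref{star} gives $\Xi(P)_E=0$.

Otherwise $(W',S')$ is plt at the codimension two point under $E$. There is then an integer $r>0$ such that $(C_S)_E\geq1-\frac1r$ and $r$ times any Weil divisor is Cartier at that point \cite[Theorems 3.36 and 4.9]{K13}. So the numbers $\ell_j=r\Xi(P_j)_E$ are integers. By \eqref{star} and \eqref{room},
$$r\Xi(A_Y+P)_E+(t-1)\sum r_j\ell_j\leq1,\qquad\varepsilon|\ell_j|\leq r\Xi(A_Y+P)_E.$$
Since $\sum r_j\ell_j=r\Xi(P)_E\geq0$, \eqref{gap} shows that all $\ell_j$ vanish.

\Step2 In this step we run an MMP on $S$ and show that $\Xi(P)=0$.

Let $\Theta$ have coefficient one on the $h$-exceptional divisors and agree with $C_S+\Xi(A_Y)$ elsewhere. Then $(S,\Theta)$ is a log smooth lc pair, and
$$L_S:=K_S+\Theta+(A_Y+(t-1)P)_S\sim_\R h^*\bigl((K_{W'}+B_W'+A_Y'+(t-1)P')|_{\overline S}\bigr)+E_S,$$
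where $E_S=\Theta-C_S-\Xi(A_Y+(t-1)P)$. By Step 1 and \eqref{star}, the divisor $E_S$ is $h$-exceptional and $E_S\geq\Xi(P)\geq0$. By (M1), an $L_S$-MMP
$$S=S_0\dashrightarrow\cdots\dashrightarrow S_k$$
over $\overline S$ contracts $E_S$.

Suppose that the steps up to $S_i$ are trivial for every $P_j$. Then each $P_j$ descends to a Cartier divisor on $S_i$, and $P$ stays nef. Consider the generalized pairs on $S_i$ with boundary the transform of $\Theta$ and nef parts $(A_Y+P)_S$ or $(A_Y+P\pm\varepsilon P_j)_S$. They have the same discrepancies as the one with nef part $(A_Y+(t-1)P)_S$. So they are generalized lc.

Let $\xi$ be a curve of minimal degree in any $L_S$-negative extremal ray on $S_i$. Put $\ell_j=P_j\cdot\xi$, and let $x$ be the degree on $\xi$ of the transform of $K_S+\Theta+(A_Y+P)_S$. Then, using (M2),
$$x+(t-2)P\cdot\xi<0,\qquad P\cdot\xi\geq0,\qquad x\geq-2n,\qquad x\pm\varepsilon\ell_j\geq-2n.$$
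Hence $x<0$, $|\ell_j|\leq2n/\varepsilon$ and $P\cdot\xi\leq2n/(t-2)$. By \eqref{gap}, the ray is trivial for every $P_j$.

By induction, all steps are $P$-trivial, and so is every $L_S$-negative extremal ray on $S_k$. Since $\Xi(P)\equiv_{\overline S}-P_S$, the steps are $\Xi(P)$-trivial. They contract $\Xi(P)$, so $\Xi(P)=0$ by the negativity lemma. As $\Phi(P)$ is effective near $S$, it vanishes near $S$. Thus $h^*(P'|_{\overline S})\sim_\R P_S$ is nef.

\Step3 In this step we finish the proof of (1).

Put $Q=p^*P-\Phi(P)^-=q^*P'-\Phi(P)^+$. By \eqref{Phi} and (N2), the divisor $Q$ is nef along $S$. So the set
\begin{equation}\label{bad}
\NNef(Q)\cup\Supp\Phi(P)^+
\end{equation}
misses $S$. Lemma \ref{fibers} for $q$ shows that it misses $q^{-1}(S')$. This set contains $\NNef(q^*P')$, and (1) follows.

\Step4 In this step we prove (2). Note that pseudo-effective divisors on $W'$ are $f$-nef.

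Suppose that $\dim T=n-1$. A general fiber $\xi$ is a smooth rational curve in the smooth locus of $W'$. We have $(A_Y'+tP')\cdot\xi<2$ and $(A_Y'+P'\pm\varepsilon P_j')\cdot\xi\geq0$. So \eqref{gap} applies to $\ell_j=P_j'\cdot\xi$, and $P'\cdot\xi=0$.

Suppose that $\dim T<n-1$. On $S_k$, the transform of $L_S$ is the pullback of a divisor on $\overline S$ which is anti-ample over $T$. Since $\overline S\to T$ is not finite, there is an $L_S$-negative extremal ray over $T$. It is $P$-trivial by Step 2. A curve in this ray maps onto an $f$-contracted curve in $W'$, on which $P'$ is trivial.

In both cases $P'\equiv_T0$. Every fiber of $f\circ q$ meets $S$. So Lemma \ref{fibers} for $f\circ q$ shows that the set \eqref{bad} is empty.
\end{proof}

\subsection{Running an MMP}

\begin{thm}\label{dichotomy}
In the setting of Subsection \ref{setup}, at least one of the following holds.
\begin{enumerate}[\rm(a)]
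\item $D$ has a Zariski decomposition, which is rational in case {\rm(II)}. Its positive part is semi-ample if $P$ is semi-ample on each component of $G$.
\item $L_t$ is pseudo-effective, and there are $W\to Y$ and $W\dashrightarrow W'$ as above with the following properties. The pair $(W',B_W')$ is dlt. The divisor $D_W=K_W+B_W+G+A_Y$ satisfies $\Phi(D_W)\leq0$, and $D_W'$ is nef along $G'$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a small ample $\R$-divisor $H$ on $Y$ such that $tP+H$ is a $\Q$-divisor and every component of $F$ appears in $N_\sigma((1+t)P+F+H)$. If $L_t$ is not pseudo-effective, we also require that $L_t+H$ is not.

By (N5), the stable base locus of $tP+H$ misses $G$, and its divisorial components lie in $\Supp N\subset\lfloor B\rfloor$. Resolve the base ideal of a divisible multiple by a morphism $\nu\colon W\to Y$ which is an isomorphism outside this locus. Then
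$$\nu^*(tP+H)=M+E_0,\qquad \Ex(\nu)\subset\Supp E_0\subset\lfloor B_W\rfloor,\qquad \Supp E_0\cap\Supp G=\emptyset,$$
where $M$ is semi-ample and $E_0\geq0$. We have $D_W=P+F_W$, where $F_W-\nu^*F$ is effective and $\nu$-exceptional. Put
$$L=K_W+B_W+A_Y+M=P+F_W-G+M.$$
Note that $\nu_*L=L_t+H-\nu_*E_0$. Take $A_Y$ and $M$ general, so that $L$ is the log canonical divisor of a dlt pair. Let $W\dashrightarrow W'$ be a finite part of an MMP as in (M1).

\Step1 In this step we check \eqref{star} for every component of $G'$.

The intersection of two components of $\lfloor B'_W\rfloor$ is a union of lc centers. The map $W'\dashrightarrow W$ is an isomorphism at the generic point of each lc center. Hence $E_0'$ misses $G'$.

So, near the divisor $S$ of Proposition \ref{rigid}, we have $\Phi(E_0)=0$ and
$$\Phi(M)=t\Phi(P)+\Phi(\nu^*H)\geq t\Phi(P).$$
The inequality $\Phi(L)\leq0$ says that $C+\Phi(A_Y+M)$ is at most the crepant transform of $B_W$. The latter has coefficients at most one, and \eqref{star} follows.

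\Step2 In this step we assume that $L$ is not pseudo-effective, and we prove (a).

Let $f\colon W'\to T$ be the resulting Mori fiber space. As $L+G$ is pseudo-effective, some component $S'$ of $G'$ is $f$-ample.

Suppose that $E_0'$ is $f$-ample. Since it misses $S'$, the morphism $S'\to T$ is finite. A general fiber $\xi$ is then a curve meeting two components of $\lfloor B_W'\rfloor$. This gives $L'\cdot\xi\geq-2+2=0$, a contradiction. Hence $E_0'\equiv_T0$, and
$$K_{W'}+B'_W+A_Y'+tP'\sim_{\R,Z}L'-(\nu^*H)'+E_0'$$
is anti-ample over $T$.

By Proposition \ref{rigid} and the contraction theorem, $P'\sim_\R f^*P_T$ for some $P_T$, and $p^*P=q^*P'+\Phi(P)^-$. The morphism $S\to T$ is surjective, and $P_T$ pulls back to the nef divisor $P_S$. So $P_T$ is nef. By (N2) and (N3),
$$\sigma_v(D)=v(N)+v(\Phi(P)^-)\quad\text{for all $v$.}$$
If $P_S$ is semi-ample, then so is $P_T$. This follows by rational approximation, Stein factorization and norms, because $T$ is normal.

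\Step3 In this step we assume that $L$ is pseudo-effective, and we prove (b).

By the choice of $H$, the divisor $L_t$ is pseudo-effective. A component $E$ of $F_W$ that is not in $E_0$ comes from $F$, and it satisfies $\sigma_E(L)\geq\sigma_E((1+t)P+F+H)>0$. Choose $W'$ so that all these components are contracted. Then $F_W'$ misses $G'$. By Proposition \ref{rigid}, $D_W'=P'+F_W'$ is nef along $G'$.

Since $\Phi(L)\leq0$ and $\Phi(M)\geq0$, we have $\Phi(D_W)\leq\Phi(G)\leq q^*G'$. On prime divisors lying over $G'$, we have $\Phi(P)\leq0$ by Proposition \ref{rigid}. There we also have $\Phi(F_W)\leq0$, because $F_W'$ misses $G'$. Hence $\Phi(D_W)\leq0$ everywhere.
\end{proof}

\section{Zariski decomposition for polarized pairs}\label{sec-main}

In this section we are in case (I) of Subsection \ref{setup}.

\subsection{Proof of the main result}

\begin{prop}\label{modelL}
Let $u>0$, and suppose that $L_u$ is pseudo-effective. Then there is a birational contraction $Y\dashrightarrow Y'$ to a $\Q$-factorial variety such that $F$ is contracted, $L_u'$ is semi-ample, and $\Phi(L_u)\leq0$.
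\end{prop}

\begin{proof}
If $v(G)>0$, then $\sigma_v(P)=0$. Together with \eqref{sigmaL}, this gives
\begin{equation}\label{uP}
\sigma_v(L_u)\geq u\sigma_v(P)\quad\text{for all $v$.}
\end{equation}
Take $0<\lambda<\frac1{2u}$ so small that $\sigma_E(D+\lambda A)\geq N_E-\frac1{2u}$ for each component $E$ of $N$. Apply Theorem \ref{approx} to $\lambda/2$, and slightly decrease the exponents. We get an $\R$-ideal $\fc$ and a number $\theta<1$ such that $(D+\lambda A)\otimes\fc$ is nef and
$$\sigma_v(D+\lambda A)\leq v(\fc)\leq\theta\sigma_v(D).$$

Let $\Sigma\subset\NNef(D)$ be the union of $\mu(\Supp N)$ and the cosupport of $\fc$. Let $\nu\colon W\to Y$ be a log resolution of $B$, $\fc$ and the ideal of $\Sigma$, which is an isomorphism over $X\setminus\Sigma$. Put $g=\mu\circ\nu$ and $M=g^*(uD+\frac12A)-uN_\fc$. Then $M$ is semi-ample. Define $\Psi$ by
$$\nu^*L_u=K_W+\Psi+M+\tfrac12g^*A.$$
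Over $X\setminus\Sigma$ we have $\Psi=\Delta_W^\dagger$.

Let $E$ be a prime divisor on $W$ lying over $\Sigma$. Then $\sigma_E(D)>0$ by \eqref{center}. So, by \eqref{uP},
$$\Psi_E\leq1+u(\ord_E\fc-\ord_EN)<1+u\sigma_E(P)\leq1+\sigma_E(L_u).$$
If $E$ is not $\nu$-exceptional, then it is a component of $N$, and
$$\Psi_E=1-(N_0)_E-u(N_E-\ord_E\fc)\geq0.$$

Choose $b\in(0,1)$ with $b>\Psi_E-\sigma_E(L_u)$ for all $E$ over $\Sigma$. Define a boundary $\Theta$ by
$$\Theta_E=\begin{cases}b&\text{if $E$ is $\nu$-exceptional,}\\ \min\{b,\Psi_E\}&\text{for the other $E$ over $\Sigma$,}\\ \Psi_E&\text{otherwise.}\end{cases}$$
Put $L=\nu^*L_u+\Theta-\Psi$. The positive part of $\Theta-\Psi$ is $\nu$-exceptional, and its negative part is at most $N_\sigma(\nu^*L_u)$. By (N2) and (N3), $L$ is pseudo-effective and
$$\sigma_E(L)=\sigma_E(L_u)+\Theta_E-\Psi_E.$$
This number is positive if $E$ is $\nu$-exceptional or a component of $\Theta-\Psi$. By \eqref{sigmaL}, it is also positive if $E$ comes from $F$.

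Lemma \ref{goodmodel} gives an $L$-MMP $W\dashrightarrow Y'$ with $L'$ semi-ample. It contracts all the divisors just listed. So $Y\dashrightarrow Y'$ is a birational contraction, $F'=0$, and $L'=L_u'$. Finally, $p_*q^*L'\leq\nu_*L\leq L_u$, and the negativity lemma gives $\Phi(L_u)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are clearly necessary. For sufficiency we use Subsection \ref{setup}. Passing to a higher resolution and changing $N$ away from $\mu^{-1}(\Omega)$ preserve the condition in (2). In case (a) of Theorem \ref{dichotomy} both assertions hold, since $G$ lies over $\Omega$. So we assume that $L_t$ is pseudo-effective.

\Step1 In this step we prove (1).

Take $Y\dashrightarrow Y'$ from Proposition \ref{modelL} with $u=t$. The inequality $\Phi(L_t)\leq0$ gives \eqref{star} with $W=Y$. So $P'$ is nef on each component of $G'$. Since $L_t'=(1+t)P'-G'$ is nef, $P'$ is nef.

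We have $\Phi(L_t)=-N_\sigma(p^*L_t)$. Using $F'=0$ and \eqref{sigmaL}, we get
\begin{equation}\label{PhiP}
(1+t)\Phi(P)=q^*G'+p^*F-p^*G-N_\sigma(p^*L_t)\leq q^*G'.
\end{equation}
By Proposition \ref{rigid}, $\Phi(P)^+$ misses $q^{-1}(\Supp G')$. Hence $\Phi(P)\leq0$. Thus $\sigma_v(P)=-v(\Phi(P))$ for all $v$, and $D$ has a Zariski decomposition with positive part $q^*P'$.

\Step2 From now on we assume the condition in (2). In this step we descend $P'$ to an ample model.

The divisor $L'_{t+1}=L_t'+P'$ is nef and $\Phi(L_{t+1})\leq0$. So $q^*L'_{t+1}$ is the positive part of $L_{t+1}$. It is semi-ample by Proposition \ref{modelL} with $u=t+1$.

Let $f\colon Y'\to T$ be the contraction defined by $L_t'+L'_{t+1}$. Both summands are pullbacks from $T$. Hence $P'\sim_\R f^*P_T$ and $G'=f^*G_T$, where $P_T$ and $G_T\geq0$ are $\R$-Cartier. For $s=2/(2t+3)$, the divisor $P_T-sG_T$ is ample.

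Put $\psi=f\circ q$, and define $\Gamma_V$ by
$$K_V+\Gamma_V=p^*(K_Y+\Gamma)+\Phi(P)=q^*P'-p^*A_Y.$$
Since $q_*\Gamma_V=B'+G'\geq0$, the divisor $E_V=\lceil-\Gamma_V^{<1}\rceil$ is effective and $q$-exceptional. We also have $\Gamma_V\leq\Delta_V$, so every component $E$ of $\Gamma_V^{>1}$ lies over $\Omega$.

Such a component also lies over $\Supp G_T$. Indeed, $(\Gamma_V)_E\leq1+\ord_EG-\ord_EF$, so $\ord_EG>\ord_EF$. Moreover $\Phi(P)_E=-\sigma_E(P)=0$. Then \eqref{PhiP} gives $\ord_EG'>0$.

\Step3 In this step we construct a subscheme of $T$ on which semi-ampleness is known.

Let $X^+$ be the image of $V$ in $\widehat X\times_ZT$, with the induced morphism $h\colon V\to X^+$. Let $\Omega^+\subset X^+$ be the set of points lying over both $\Omega$ and $\Supp G_T$. We take $V$ so high that $h^{-1}(\Omega^+)$ is a divisor which, together with $\psi^*G_T$ and $\Gamma_V$, has simple normal crossing support.

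Let $C_1$ be the part of $\lfloor\Gamma_V^{\geq1}\rfloor$ lying over $\Omega^+$. Then $\Theta_1=\Gamma_V+E_V-C_1$ is a boundary with no lc center over $\Omega^+$, and
$$E_V-C_1\sim_\R K_V+\Theta_1+p^*A_Y-\psi^*P_T.$$
Here $p^*A_Y-\psi^*P_T$ is the pullback of a divisor on $X^+$ which is ample over $T$.

By the first part of (M3), the map $h_*\OO_V(E_V)\to h_*\OO_{C_1}(E_V)$ is surjective. By the second part, so is
$$\OO_T=\psi_*\OO_V(E_V)\longrightarrow\psi_*\OO_{C_1}(E_V).$$
This map factors through the subsheaf $\psi_*\OO_{C_1}$. Hence the ideal $\II=\psi_*\OO_V(E_V-C_1)$ defines a subscheme $T_1$ with $\OO_{T_1}=\psi_*\OO_{C_1}$. Its support is $\Supp G_T$, since $C_1$ contains the strict transform of each component of $G'$.

Because $\Gamma_V\leq\Delta_V$ and $C_1$ lies over $\Omega$, we have $\fd\OO_V\subset\OO_V(-C_1)$. So $C_1\to Y$ factors through $Y\times_X\Nlc(X,\Delta)$. Also $\Phi(P)=0$ near $C_1$. Therefore $\psi^*P_T|_{C_1}$ is semi-ample.

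By rational approximation, $P_T$ is a convex combination of $\Q$-Cartier divisors $Q$, as close to $P_T$ as we wish, with $\psi^*Q|_{C_1}$ semi-ample. The projection formula shows that each $Q|_{T_1}$ is semi-ample.

\Step4 In this step we show that each such $Q$ is semi-ample, which proves (2).

Let $C_2$ be the part of $\lfloor\Gamma_V^{\geq1}\rfloor$ lying over $\Supp G_T$. The divisor $C_2-C_1$ is reduced and has no component in common with $C_1$. Sections of $\II$ vanish on $\Supp G_T$, so $\II=\psi_*\OO_V(E_V-C_2)$. Fix $\eta>0$ such that $\Theta_2=\Gamma_V+E_V-C_2+\eta\psi^*G_T$ is a boundary.

For $Q$ close to $P_T$, both $Q-sG_T$ and $(1+\eta/s)Q-P_T-\eta G_T$ are ample. The first property shows that the stable base locus of $Q$ lies in $\Supp G_T$. As $Q|_{T_1}$ is semi-ample, $Q$ is nef. So $mQ-P_T-\eta G_T$ is ample for large divisible $m$. We have
$$\psi^*(mQ)+E_V-C_2\sim_\R K_V+\Theta_2+p^*A_Y+\psi^*(mQ-P_T-\eta G_T).$$
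Absorb a general member of $p^*A_Y$ into the boundary. By (M3), the first higher direct image of $\II\otimes\OO_T(mQ)$ on $Z$ vanishes. So, locally over $Z$, the sections of $mQ$ on $T_1$ lift to $T$. Thus the stable base locus of $Q$ misses $T_1$, and it is empty.
\end{proof}

\subsection{Proof of the corollary}

\begin{proof}[Proof of Corollary \ref{cor-fg}]
(1) Let $\mu^*D=P+N$ be a Zariski decomposition with $P$ semi-ample. By rational approximation, $N$ is a convex combination of effective $\Q$-divisors $N_i$ with $\mu^*D-N_i$ semi-ample. Each $N_i$ is at least $N_\sigma(\mu^*D)=N$, so $N_i=N$. Hence $P$ is a semi-ample $\Q$-divisor. Its section algebra and $\mathcal R$ have a common Veronese subalgebra.

(2) Necessity is clear. Conversely, $\sigma_v(D)=\lim_kv(\fb_{mk})/mk$, since $D$ is big. The hypothesis gives $\sigma_v(D)=v(\fb_m)/m$ whenever $c_X(v)$ meets $\Nlc(X,\Delta)$. So the moving and fixed parts of $mD$ on a resolution, divided by $m$, satisfy the condition in Theorem \ref{main} (2). Now apply (1).
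\end{proof}

\section{Zariski decomposition without polarization}\label{sec-unpol}

Theorem \ref{dichotomy} reduces Theorem \ref{unpol} to an MMP which avoids $G$. Its termination is proved by the argument of \cite[Subsection 1.1 and Section 3]{HW26}, which those authors base on work of OpenAI. We claim no novelty for that argument. We include it because we need it on lc centers and for the divisor $K+B+G$.

We write $\ld$ for log discrepancies. The local input is the following result of OpenAI.

\begin{thm}[{see \cite[Theorem 4.1]{HW26}}]\label{local}
Let $(V_j,o_j)$ be a sequence of algebraic Gorenstein klt germs of the same dimension, at least two. Let $\gamma_j$ be an automorphism of finite order of an affine representative, which fixes $o_j$ and has a semi-invariant generator of the canonical sheaf.

After passing to a subsequence, there are an integer $l>0$ and divisorial valuations $w_j$ centered at $o_j$, with $\ld_{V_j}(w_j)$ bounded, such that $w_j(h)\equiv l\alpha\pmod\Z$ for every rational function $h\neq0$ with $\gamma_j^*h=e^{2\pi\sqrt{-1}\alpha}h$.
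\end{thm}

\begin{prop}\label{term}
Let $(Y,B)$ be a projective $\Q$-factorial dlt pair with $B$ rational, and let $G\geq0$ be a $\Q$-divisor supported on $\lfloor B\rfloor$. If $D=K_Y+B+G$ is nef along $G$, then $D$ has a rational Zariski decomposition.
\end{prop}

\begin{proof}
By \cite[Corollary 1.5]{H25}, there is a $D$-MMP with scaling of an ample divisor $H$ which is an isomorphism near $G$ and whose nef thresholds $\lambda_i$ tend to zero. It is also a $(K_Y+B)$-MMP. It suffices to show that it terminates, so suppose that it does not.

We may assume that all steps are flips and are isomorphisms at the generic points of the lc centers. Let $S$ be an lc center or $Y$ itself. We show by induction on $\dim S$ that the flipping loci eventually miss the transforms $S_i$. For $S=Y$ this is a contradiction.

Let $(S_i,\Theta_i)$ be given by adjunction. By the argument of special termination \cite{F07} and the induction hypothesis, we may drop finitely many steps and assume the following. The induced diagrams $S_i\to T_i\leftarrow S_{i+1}$ are small, they preserve the boundary, and they are isomorphisms near $\lfloor\Theta_i\rfloor$. It remains to show that $S_i\to T_i$ is an isomorphism for $i\gg0$. Indeed, the discrepancies on $S_i$ then stop changing, which forces the flipping locus to miss $S_i$.

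Put $e_i=\ld_{S_i,\Theta_i}-\ld_{S_0,\Theta_0}$ and $e_\infty=\sup e_i$. Fix a log resolution $W\to S_0$. There is $\epsilon>0$ such that
\begin{equation}\label{klt}
\ld_{S_i,\Theta_i}(v)\geq\ld_{S_0,\Theta_0}(v)\geq\epsilon\ld_W(v)
\end{equation}
if the center of $v$ is not in $\lfloor\Theta_0\rfloor$. For the other $v$, all $e_i(v)$ vanish.

\Step1 In this step we find ideals $\II_s$ on $W$, for $s\in\Z_{>0}$, such that
\begin{equation}\label{unif}
\frac{v(\II_s)}s\leq e_i(v)\leq e_\infty(v)\leq\frac{v(\II_s)+\ld_W(v)}s\quad\text{for all $v$ and all $i\geq i(s)$.}
\end{equation}

The pullbacks of $(D+\lambda_iH)|_{S_0}$ and of the nef divisor $(D+\lambda_iH)|_{S_i}$ differ by an effective divisor. Its vanishing orders are
$$\tau_i=\sum_{k<i}\Bigl(1-\frac{\lambda_i}{\lambda_k}\Bigr)(e_{k+1}-e_k).$$
So $\tau_i\leq e_i$, and $\tau_i$ increases to $e_\infty$. The multiplier ideals $\mathcal J(s\tau_i)$ on $W$ satisfy
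$$v(\mathcal J(s\tau_i))\leq s\tau_i(v)\leq v(\mathcal J(s\tau_i))+\ld_W(v).$$
The second inequality follows from the definition. The first follows from subadditivity \cite[Section 9.5]{La04}, after approximating the relatively anti-nef divisor $s\tau_i$ by ideals with rational exponents.

By Nadel vanishing and Castelnuovo--Mumford regularity, these ideals become globally generated after twisting by a line bundle independent of $i$. They decrease with $i$, so they stabilize. Their stable value is $\II_s$.

\Step2 Choose a tower of smooth models $\cdots\to W_2\to W_1\to W$ with $\II_s\OO_{W_s}$ invertible. Let $\mathcal E\subset\R$ be the countable group generated by the numbers $e_\infty(\ord_Q)$, where $Q$ runs over the prime divisors on the $W_s$ that are exceptional over $S_0$.

Let $v_j$ be integer-valued valuations with $\ld_W(v_j)$ bounded, and let $i_j\to\infty$. In this step we show that a subsequence of $e_{i_j}(v_j)$ converges to an element of $\mathcal E$.

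The integers $v_j(K_{W_s/W})$ are bounded and non-decreasing in $s$. After a diagonal extraction, there is $m$ such that for each $s\geq m$ we have $v_j(K_{W_s/W_m})=0$ for $j\gg0$. So, for each $s$ and $j\gg0$, the ideal $\II_s\OO_{W_m}$ is invertible at the center of $v_j$, and
$$v_j(\II_s)=\sum_Q\ord_Q(\II_s)\,v_j(Q).$$
By \eqref{unif}, only the finitely many $Q\subset W_m$ exceptional over $S_0$ contribute. The $v_j(Q)$ are bounded integers, so we may assume that they are constants $c_Q$. Letting $j\to\infty$ and then $s\to\infty$ in \eqref{unif}, we get $e_{i_j}(v_j)\to\sum c_Qe_\infty(\ord_Q)$.

\Step3 Choose $d$ with $d(K_{S_0}+\Theta_0)$ Cartier. Let $\widetilde S_i\to S_i$ be a small $\Q$-factorialization, and let $\Lambda_i$ be the pullback of the Weil divisor $d(K_{S_i}+\Theta_i)$. In this step we show that the Cartier indices of the $\Lambda_i$ are bounded.

Suppose that there are points $x_j\in\widetilde S_{i_j}$ at which the local indices $m_j$ tend to infinity. We may assume that they do not lie over $\lfloor\Theta_{i_j}\rfloor$. Consider the finite subgroup of the local class group generated by $\Lambda_{i_j}$ and the canonical divisor. It defines a quasi-\'etale abelian cover $(V_j,o_j)$ with a single point over $x_j$.

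This cover is Gorenstein klt and has a semi-invariant canonical generator. The pullback of $\Lambda_{i_j}$ is the divisor of a semi-invariant function $h_j$ whose character has order $m_j$. Given any $\alpha\in\R$, we can therefore choose covering transformations $\gamma_j$ with $\gamma_j^*h_j=e^{2\pi\sqrt{-1}\alpha_j}h_j$ and $\alpha_j\to\alpha$.

Apply Theorem \ref{local}, and restrict $w_j$ to a valuation $v_j$ of $\mathbb C(S_0)$. It is integer-valued, and $\ld_W(v_j)$ is bounded by \eqref{klt}. Moreover,
$$de_{i_j}(v_j)=v_j(\Lambda_0)-v_j(\Lambda_{i_j})\equiv-l\alpha_j\pmod\Z.$$
By Step 2, $l\alpha\in\mathcal E+\Z$. This holds for only countably many $\alpha$, a contradiction.

\Step4 In this step we conclude. Let $b>0$ be an integer with all $b\Lambda_i$ Cartier. Take $s$ with $\epsilon s>2bd\dim S$, and let $i\geq i(s)$.

Suppose that $S_i\to T_i$ is not an isomorphism. Let $\xi$ be a curve of minimal degree in a $\Lambda_i$-negative extremal ray of $\widetilde S_i$ over $T_i$. For $k>i$, consider on $\widetilde S_i$ the generalized pair with boundary the transform of $\Theta_i$ and nef part $\epsilon s(D+\lambda_kH)|_{S_k}$. Its log discrepancies are at least
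$$\ld_{S_i,\Theta_i}-\epsilon s(e_k-e_i),$$
which is non-negative by \eqref{klt} and \eqref{unif}. Apply (M2), let $k\to\infty$, and use $G\cdot\xi=0$. We obtain
$$(1+\epsilon s)\,\Lambda_i\cdot\xi\geq-2d\dim S.$$
This contradicts $\Lambda_i\cdot\xi\leq-1/b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unpol}]
Necessity is clear. For sufficiency, apply Theorem \ref{dichotomy} in case (II). We may assume (b). Then $D'_W=K_{W'}+B_W'+G'$ has a rational Zariski decomposition by Proposition \ref{term}. Recall that $D_W=P+F_W$ and $\Phi(D_W)\leq0$. By (N2) and (N3),
$$\sigma_v(D)-v(N)+v(F_W)=\sigma_v(D_W)=\sigma_v(D_W')-v(\Phi(D_W))$$
for all $v$. So $v\mapsto\sigma_v(D)$ is given by a $\Q$-divisor on a resolution.
\end{proof}

\section{Examples}\label{sec-ex}

The following variation on Zariski's example explains the form of Theorem \ref{main}.

\begin{exam}\label{exam}
Blow up twelve distinct points of a smooth plane cubic, and then a very general thirteenth point of the cubic. Let $X$ be the resulting surface, $S\sim-K_X$ the strict transform of the cubic, $C$ the last exceptional curve, and $H$ the pullback of a line.

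The divisor $P=H+S+C$ is nef and big, and $S$ and $C$ are its only null curves. By Nakai's criterion, $A=P-\frac18(S+2C)$ is ample. For $a,b\in\{0,\frac12\}$ put
$$\Delta=(\tfrac98+b)S+(\tfrac14+a)C.$$
Then $\Nlc(X,\Delta)=S$, and $D=K_X+\Delta+A\sim_\Q P+(bS+aC)$ is the Zariski decomposition.

\begin{itemize}
\item Let $(a,b)=(\frac12,0)$, and let the twelve points be very general. Then $D|_S$ is ample. But $P|_S$ has degree zero and is not torsion, so $P$ is not semi-ample. Thus the disjointness hypothesis of \cite[Theorem 1.2]{H25} cannot simply be deleted. Semi-ampleness over the non-lc locus must be required of $P$ rather than of $D$.

\item Let $(a,b)=(0,\frac12)$, and let the twelve points be cut out by a quartic. Then $P|_S$ is trivial, so Theorem \ref{main} (2) applies, although $\NNef(D)=\Nlc(X,\Delta)$. The only $D$-negative curve is $S$. By the choice of the thirteenth point, every line bundle that is trivial on $S$ has degree zero on $C$. So any morphism to a projective variety which contracts $S$ also contracts $C$, while $D\cdot C>0$. Hence there is no nontrivial step of a $D$-MMP.
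\end{itemize}
\end{exam}

\end{document}
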